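\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\bk}{\backslash}
\newcommand{\lm}{\lambda}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title{Almost All Graphs Are Determined by\\ Their Tutte Symmetric Function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that almost every graph $G$ is determined up to isomorphism by its Tutte symmetric function $XB_G$, or equivalently by its $U$-polynomial or its polychromate. This establishes for $XB_G$ what Bollob\'as, Pebody and Riordan conjectured for the Tutte polynomial. In fact one fixed specialization of $XB_G$ suffices: the Tutte polynomial together with a bounded number of extra variables that record vertex weights under deletion and contraction.
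\end{abstract}

\section{Introduction}

In 1998 Stanley \cite{stanley2} attached to each graph $G$ a symmetric function that refines its Tutte polynomial. This \emph{Tutte symmetric function} is
$$
XB_G(t;x_1,x_2,\dots)=\sum_{\kappa:V(G)\to\mathbb{N}}(1+t)^{b(\kappa)}\prod_{v\in V(G)}x_{\kappa(v)},
$$
where $b(\kappa)$ counts the edges whose two ends receive the same color. At $t=-1$ it becomes the chromatic symmetric function $X_G$ \cite{stanley}. It carries the same information as the $U$-polynomial of Noble and Welsh \cite{noble} and the polychromate of Brylawski \cite{bry,sar}. Much of the work on these invariants asks which graphs they can tell apart. There are several constructions of nonisomorphic graphs on which they agree \cite{acsz,br,bry}, and the case of trees is still actively studied (see for instance \cite{ot}).

Our subject is the typical graph. In 2000 Bollob\'as, Pebody and Riordan \cite{bpr} conjectured that almost all graphs are determined by their Tutte polynomial, and even by their chromatic polynomial. Their conjecture predicts that almost all graphs are determined by $XB_G$. To our knowledge this weaker statement has also been open. The uniqueness theorems we know of concern special families \cite{dmn,noy}, which make up a vanishing proportion of all graphs. For some other natural invariants the statement is false; the independence polynomial, for example, determines almost no graphs \cite{mr}.

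We prove the statement for $XB_G$. If vertex weights are added when an edge is contracted, as in the work of Crew and Spirkl \cite{cs}, then a deletion-contraction recursion remembers how many vertices have been merged into each vertex. We work with the polynomial $Z^r$ that satisfies
$$
Z^r_{(G,w)}=Z^r_{(G\bk f,w)}+t\,Z^r_{(G/f,w/f)}
$$
for every edge $f$, and whose value on an edgeless graph is $\prod_v\big(q+z_1^{w(v)}+\dots+z_r^{w(v)}\big)$. With all weights equal to $1$, the polynomial $Z^0$ is the Tutte polynomial in its random-cluster form, and every $Z^r$ is a specialization of $XB_G$. Our main result, Theorem \ref{thm:main}, is that \emph{there is an absolute constant $r$ such that almost all graphs are determined by $Z^r$}. The conjecture for the Tutte polynomial itself corresponds to $r=0$, and we do not settle it.

The extra variables let us prescribe the sizes of several disjoint vertex sets, and the top powers of $1+t$ then force these sets to be as dense as possible. In a random graph, the densest sets of many different sizes are unique and pairwise disjoint. We can therefore delete chosen combinations of them and observe how the degrees change. These observations form two tensors, from which we recover the vertices and the edges.

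Several ingredients come from earlier work. The addition of weights under contraction also underlies the $W$-polynomial of \cite{noble}. It was applied to $XB_G$ by Aliste-Prieto, Crew, Spirkl and Zamora \cite{acsz}, and to the Potts model in an external field, of which $Z^r$ is a case, by Ellis-Monaghan and Moffatt \cite{emm}. Reading degrees from a field variable appears in work of Andr\'en and Markstr\"om \cite{am}. Naming the vertices of a random graph by their neighbors in a canonical set is the idea of Babai, Erd\H{o}s and Selkow \cite{bes}, who use the vertices of highest degree. Densest subgraphs of random graphs have been studied by moment methods in \cite{bbsv,gz}; we prove the estimates we need directly. The uniqueness statement for tensors is a special case of results of Jennrich, Harshman and Kruskal \cite{har,kru}.

Section 2 fixes notation and collects standard tools. Section 3 develops $Z^r$ and shows that it gives access to the graph left after deleting densest sets. Section 4 locates such sets in a random graph, and Section 5 uses them to prove the main theorem. Section 6 gives the consequences for $XB_G$ and describes what remains open.

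\section{Background}

Graphs are finite. They are simple, except that a vertex-weighted graph may have loops and multiple edges. For $S\subseteq V(G)$ we write $e(S)$ for the number of edges with both ends in $S$, and $G-S$ for the graph obtained by deleting $S$. The degree of a vertex $v$ is $d(v)$, and $d(S)=\sum_{v\in S}d(v)$. For disjoint sets $S$ and $L$, the number of edges between them is $d(S,L)$. We identify a vertex with the set containing it, and an edge of a simple graph with its pair of ends. The \emph{rank} of $A\subseteq E(G)$ is $|V(G)|$ minus the number of components of $(V(G),A)$. In a simple graph, a set of rank $\rho$ has at least $\rho$ and at most $\binom{\rho+1}{2}$ edges. We write $[m]=\{1,\dots,m\}$.

A \emph{vertex-weighted graph} $(G,w)$ has a positive integer $w(v)$ at each vertex, and we put $w(S)=\sum_{v\in S}w(v)$. Deleting an edge $f$ gives $(G\bk f,w)$. Contracting it gives $(G/f,w/f)$, in which $f$ is removed and its ends are merged into one vertex carrying their total weight. All other edges are kept. Contracting a loop is the same as deleting it.

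A graph $G$ is \emph{determined} by an invariant if every graph with the same value of the invariant is isomorphic to $G$. The \emph{random graph} is chosen uniformly from the graphs with vertex set $[n]$. A property holds for \emph{almost all graphs} if its probability tends to $1$ as $n\to\infty$. We use the following classical facts.

\begin{itemize}
\item \emph{P\'olya's estimate} (see \cite{hp}, Chapter 9). The number of isomorphism classes of graphs on $n$ vertices is $(1+o(1))2^{\binom n2}/n!$.
\item \emph{Hoeffding's inequality} \cite{hoe}. Let $Y$ be a sum of $N\ge1$ random terms in $[-1,1]$ that are either independent, or drawn uniformly without replacement from a fixed list. For $h\ge0$, each of $\Pr(Y-\E Y\ge h)$ and $\Pr(Y-\E Y\le -h)$ is at most $\exp(-h^2/2N)$.
\item \emph{Diagonal dominance.} A square matrix is invertible if, in every row, the absolute value of the diagonal entry exceeds the sum of the absolute values of the other entries.
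\end{itemize}

A \emph{random sign} is uniform on $\{-1,1\}$. We include the short proof of the form of tensor uniqueness that we need.

\begin{lemma}[\cite{har,kru}]\label{lem:tensor}
Suppose that
$$
\sum_{i\in I}a_i\otimes b_i\otimes c_i=\sum_{j\in J}a'_j\otimes b'_j\otimes c'_j,
$$
where each of the six finite families $(a_i)$, $(b_i)$, $(c_i)$, $(a'_j)$, $(b'_j)$, $(c'_j)$ of real vectors is linearly independent. Then the two sums have the same terms, up to order.
\end{lemma}

\begin{proof}
Fix $i$, and apply to the first factor a linear functional $\psi$ that is $1$ on $a_i$ and $0$ on the other members of its family. This gives $b_i\otimes c_i=\sum_j\psi(a'_j)\,b'_j\otimes c'_j$. As a matrix, the right-hand side has rank equal to the number of $j$ with $\psi(a'_j)\ne0$. Hence $b_i\otimes c_i$ is proportional to some $b'_j\otimes c'_j$, and $j$ is unique by independence. The same holds with the two sides exchanged, so $i\mapsto j$ is a bijection. The tensors $b_i\otimes c_i$ are linearly independent, so corresponding terms are equal.
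\end{proof}

\section{Adding Fields to the Tutte Polynomial}

For a vertex-weighted graph $(G,w)$ and an integer $r\ge0$, define
\begin{equation}\label{eq:Z}
Z^r_{(G,w)}(q,t;z_1,\dots,z_r)=\sum_{A\subseteq E(G)}t^{|A|}\prod_{C}\left(q+z_1^{w(C)}+\dots+z_r^{w(C)}\right),
\end{equation}
where $C$ runs over the vertex sets of the components of $(V(G),A)$. We call the $z_j$ \emph{fields}, and we write $Z^r_G$ when every weight is $1$. Setting $z_r=0$ turns $Z^r$ into $Z^{r-1}$, and the degree of $Z^r_G$ in $q$ is $|V(G)|$. Throughout the paper we put
$$
y=1+t.
$$

\subsection{Splitting Off a Field}

\begin{lemma}\label{lem:delcon}
For every edge $f$ of a vertex-weighted graph $(G,w)$,
\begin{equation}\label{eq:delcon}
Z^r_{(G,w)}=Z^r_{(G\bk f,w)}+t\,Z^r_{(G/f,w/f)}.
\end{equation}
\end{lemma}

\begin{proof}
The sets $A$ that omit $f$ give the first term. If $f\in A$, then the components of $A$ in $G$ have the same weights as the components of $A\bk\{f\}$ in $G/f$, so these sets give the second term.
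\end{proof}

\begin{lemma}\label{lem:split}
For $r\ge1$,
\begin{equation}\label{eq:split}
Z^r_{(G,w)}=\sum_{S\subseteq V(G)}z_r^{w(S)}\,y^{e(S)}\,Z^{r-1}_{(G-S,w)}.
\end{equation}
\end{lemma}

\begin{proof}
We use induction on the number of edges. If there are none, \eqref{eq:split} is the expansion of a product over the vertices. Otherwise choose an edge $f$. It is enough to check that the right-hand side of \eqref{eq:split} satisfies \eqref{eq:delcon}. The sets $S$ that contain both ends of $f$ or neither correspond to the subsets of $V(G/f)$, and this correspondence preserves weight.

If $S$ contains both ends, then it spans $e(S)-1$ edges in each of $G\bk f$ and $G/f$, and the graph outside it is unchanged. The required identity is $y^{e(S)}=y^{e(S)-1}+ty^{e(S)-1}$. If $S$ contains neither end, we apply Lemma \ref{lem:delcon} to $G-S$. In the remaining case $S$ contributes equally for $G$ and $G\bk f$, and has no counterpart in $G/f$.
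\end{proof}

\subsection{Deleting Densest Sets}

Call $L\subseteq V(G)$ a \emph{$g$-peak} if every other set of $|L|$ vertices spans fewer than $e(L)-g$ edges. In particular, the empty set is a $g$-peak. For a graph $F$ define two power series in $t$,
$$
D_1(F)=\sum_{v\in V(F)}y^{-d(v)},\qquad D_2(F)=\sum_{uv\in E(F)}y^{-d(u)-d(v)},
$$
with degrees taken in $F$.

\begin{theorem}\label{thm:remove}
Let $r\ge1$ and $g=\binom{r+2}{2}+1$, and let $G$ and $H$ be graphs with $Z^{r+1}_G=Z^{r+1}_H$. Let $L_1,\dots,L_r$ be pairwise disjoint $g$-peaks of $G$, and let $L'_1,\dots,L'_r$ be pairwise disjoint $g$-peaks of $H$, with $|L_j|=|L'_j|$ for all $j$. Then for $\nu=1,2$,
$$
D_\nu\Big(G-\bigcup_jL_j\Big)\equiv D_\nu\Big(H-\bigcup_jL'_j\Big)\pmod{t^{r+1}}.
$$
\end{theorem}

\begin{proof}
Put $k_j=|L_j|$, $F=G-\bigcup_jL_j$ and $n'=|V(F)|$. We compute $D_1(F)$ and $D_2(F)$ modulo $t^{r+1}$ using only $Z^{r+1}_G$ and the numbers $k_j$. Write $z$ for the last field. Since $Z^{r+1}_G$ is symmetric in the fields, Lemma \ref{lem:split} shows that its coefficient of $z_1^{k_1}\cdots z_r^{k_r}$ is
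\begin{equation}\label{eq:coef}
\sum_{(S_1,\dots,S_r)}y^{e(S_1)+\dots+e(S_r)}\,Z^1_{G-\bigcup_jS_j}(q,t;z),
\end{equation}
summed over pairwise disjoint sets with $|S_j|=k_j$. The coefficient of $z^0q^{n'}$ in \eqref{eq:coef} is the sum of the displayed powers of $y$. Its degree gives us the number $e^*=\sum_je(L_j)$.

Let $0\le i\le2$ and $0\le\rho\le r+1$. For any graph $F'$ on $n'$ vertices, Lemma \ref{lem:split} shows that the coefficient of $z^iq^{n'-i-\rho}$ in $Z^1_{F'}$ is
$$
c_{i,\rho}(F')=\sum_{\substack{S\subseteq V(F')\\|S|=i}}y^{e(S)}\sum_{\substack{A\subseteq E(F'-S)\\ A\text{ has rank }\rho}}(y-1)^{|A|}.
$$
This is a polynomial in $y$ of degree at most $g$. Take the same coefficient in \eqref{eq:coef}. The tuple $(L_1,\dots,L_r)$ contributes $y^{e^*}c_{i,\rho}(F)$. Every other tuple has $\sum_je(S_j)<e^*-g$, so its contribution has degree less than $e^*$. Thus $c_{i,\rho}(F)$ is the quotient on division by $y^{e^*}$.

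Edge sets of rank greater than $r+1$ contribute multiples of $t^{r+2}$. Summing over $\rho\le r+1$, we therefore know
$$
c_i=\sum_{|S|=i}y^{e(S)+|E(F-S)|}\pmod{t^{r+2}}\qquad(i=0,1,2).
$$
Now $c_0=y^{|E(F)|}$ is invertible as a power series in $t$, and with degrees taken in $F$,
$$
\frac{c_1}{c_0}=D_1(F),\qquad \frac{c_2}{c_0}=\sum_{\{u,v\}\in\binom{V(F)}2}y^{-d(u)-d(v)}+(y^2-1)D_2(F).
$$
So $D_1=D_1(F)$ is known modulo $t^{r+2}$. The same is true of the sum over all pairs, since it equals $\frac12\big(D_1(t)^2-D_1(2t+t^2)\big)$. Dividing what remains by $y^2-1=t(2+t)$ gives $D_2(F)$ modulo $t^{r+1}$.
\end{proof}

\section{Peaks in a Random Graph}

For the rest of the paper we fix the following constants, which we have not tried to optimize:
$$
r=6\cdot10^9,\qquad g=\binom{r+2}{2}+1,\qquad \eps=10^{-3},\qquad \alpha=10^{-7},\qquad\gamma=\sqrt{1-\alpha}.
$$
We assume that $n$ is sufficiently large, and put
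$$
s=\lfloor n^\alpha\rfloor,\qquad m=\lfloor s^{1/20}\rfloor,\qquad \sigma=\sqrt{s\ln n},\qquad\theta=\sigma/s.
$$
Note that $\theta\sigma=\ln n$. The \emph{admissible sizes} are the $rm$ numbers
$$
s_{j,i}=s+\big((j-1)m+i\big)\lceil\sqrt s\,\rceil\qquad(j\in[r],\ i\in[m]).
$$
They lie between $s$ and $(1+o(1))s$, and any two differ by at least $\sqrt s$. All estimates below are uniform over these sizes.

\subsection{A Density Threshold}

The \emph{excess} of a vertex set $S$ is $\ex(S)=2e(S)-\binom{|S|}2$. In the random graph, the excess of a fixed $k$-set is distributed as a sum $B_k$ of $N_k=\binom k2$ independent random signs. For admissible $k$, let $M_k$ be the largest integer of the same parity as $N_k$ for which
$$
\mu_k:=\binom nk\Pr(B_k\ge M_k)\ge m^2.
$$
A set $S$ is \emph{dense} if its size $k$ is admissible and $\ex(S)\ge M_k$. Thus $\mu_k$ is the expected number of dense $k$-sets.

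\begin{lemma}\label{lem:binom}
Let $k$ and $k'$ be admissible, and put $\tau=\Pr(B_k\ge M_k)$.
\begin{enumerate}
\item[(a)] $M_k=(\gamma+o(1))s\sigma$, and $M_{k'}-M_k=(\frac32\gamma+o(1))(k'-k)\sigma$.
\item[(b)] $\Pr(B_k=x)=O(\theta)\tau$ for all $x\ge M_k$, and $\mu_k\le2m^2$.
\item[(c)] For all $h\ge0$, we have $\Pr(B_k\ge M_k+h)\le\exp(-\theta h)\tau$ and $\Pr(B_k\ge M_k-h)=O(\exp(3\theta h))\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $B,N,M$ for $B_k,N_k,M_k$, and let $x$ have the same parity as $N$. For $0\le x\le3s\sigma$, Stirling's formula gives $\ln\Pr(B=x)=-x^2/2N+O(x^4/N^3+\ln N)$. The tail at $x$ lies between $\Pr(B=x)$ and $(N+1)\Pr(B=x)$, so
$$
\ln\Pr(B\ge x)=-x^2/2N+O(\ln^2n).
$$
Also $\ln\binom nk=k(1+\ln(n/k))+O(\ln n)$. It follows first that $0\le M\le2s\sigma$, and then, by considering $x=M$ and $x=M+2$, that $M^2/2N=k(1+\ln(n/k))+O(\ln^2n)$. Hence
$$
M=\psi(k)+O(\sigma\ln n),\qquad\text{where }\psi(k)=k^{3/2}\sqrt{1+\ln(n/k)}.
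$$
For real $k=(1+o(1))s$ we have $\psi(k)=(\gamma+o(1))s\sigma$ and $\psi'(k)=(\frac32\gamma+o(1))\sigma$. Distinct admissible sizes differ by at least $\sqrt s$, and $\ln n=o(\sqrt s)$, so (a) follows.

By (a), $M/N=(2\gamma+o(1))\theta$. Therefore the ratio
$$
\frac{\Pr(B=x+2)}{\Pr(B=x)}=\frac{N-x}{N+x+2}\qquad(-N\le x\le N)
$$
is at most $\exp(-2\theta)$ when $x\ge M$, and at least $\exp(-5\theta)$ when $x\le M+2/\theta$. The upper bound gives the first half of (c). The lower bound gives $\tau\ge\exp(-5)\theta^{-1}\Pr(B=M)$, and hence the first half of (b). By the maximality of $M$ we then have $(1-O(\theta))\mu_k<m^2$, which completes (b). Finally, the lower bound gives $\Pr(B=M-2i)=O(\theta\exp(5\theta i))\tau$ for $i\ge1$. Summing this geometric series over $i\le h/2$ completes (c).
\end{proof}

\subsection{Dense Sets Rarely Meet}

\begin{lemma}\label{lem:meet}
Let $S\subseteq[n]$ have admissible size. Given that $S$ is dense in the random graph, the probability that it meets another dense set is at most $s^{-2}$.
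\end{lemma}

\begin{proof}
Let $k=|S|$. We first show that, with conditional probability at least $1-2s^{-3}$, both of the following hold:
\begin{align}
\ex(S)&\le M_k+\eps\sigma,\label{eq:tame1}\\
\ex(R)&\le\frac{N_\ell}{N_k}\ex(S)+\eps\sigma\min(\ell,k-\ell)\qquad\text{for all }R\subseteq S,\text{ where }\ell=|R|.\label{eq:tame2}
\end{align}
By Lemma \ref{lem:binom}(c), \eqref{eq:tame1} fails with probability at most $n^{-\eps}\le s^{-3}$. For \eqref{eq:tame2}, condition on the value of $\ex(S)$. The signs on the pairs in $S$ are then a uniformly random arrangement of a fixed list. Let $h=\min(\ell,k-\ell)$; there is nothing to prove if $h=0$. Either the pairs inside $R$ or the remaining pairs of $S$ number at most $kh$, and the two corresponding sums deviate from their means by opposite amounts. By Hoeffding's inequality, a given $R$ violates \eqref{eq:tame2} with probability at most
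$$
\exp(-\eps^2\sigma^2h/2k)=s^{-(5-o(1))h}.
$$
At most $2k^h$ sets $R$ have a given value of $h$, so the total is at most $s^{-3}$.

Now fix the graph induced on $S$, with $S$ dense and \eqref{eq:tame1} and \eqref{eq:tame2} true. We bound the expected number of dense sets $S'\ne S$ of a given admissible size $k'$ for which $R=S\cap S'$ has a given size $\ell\ge1$. For each candidate $S'$ we have $\ex(S')=\ex(R)+Y$, where $Y$ is a sum of $N_{k'}-N_\ell$ independent random signs.

\medskip
\textbf{Case 1: $\ell\le s/10$}
\medskip

We have $\ex(S)\le s\sigma$ and $N_\ell/N_k\le(\ell/s)^2$, so $\ex(R)\le0.11\ell\sigma$. Adding $N_\ell$ further independent signs to $Y$ produces a copy of $B_{k'}$, and their sum is nonnegative with probability at least $1/2$. By Lemma \ref{lem:binom}(c), the probability that $S'$ is dense is therefore at most
$$
2\Pr(B_{k'}\ge M_{k'}-0.11\ell\sigma)=O(n^{0.33\ell})\Pr(B_{k'}\ge M_{k'}).
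$$
There are at most $\binom n{k'}(kk'/n)^\ell$ candidates. The expected number of dense ones is thus $O(m^2)(4s^2n^{-0.67})^\ell\le n^{-1/2}$.

\medskip
\textbf{Case 2: $\ell>s/10$}
\medskip

Put $x=\ell/s$, $a=k-\ell$ and $b=k'-\ell$. Then $0.1<x\le1+o(1)$ and $a+b\ge1$. Since $1-N_\ell/N_k=(1+x+o(1))a/s$, the bounds \eqref{eq:tame1} and \eqref{eq:tame2} and Lemma \ref{lem:binom}(a) give
$$
\ex(R)\le M_k-(\gamma(1+x)+o(1))a\sigma+\eps(a+1)\sigma.
$$
Also $M_{k'}-M_k=(\frac32\gamma+o(1))(b-a)\sigma$. If $S'$ is dense, then $Y\ge M_{k'}-\ex(R)$, and so
$$
Y/\sigma\ge\tfrac32b+(x-\tfrac12)a-0.003(a+b).
$$
We claim that
$$
\tfrac32b+(x-\tfrac12)a\ge b\sqrt{1+x}+0.02(a+b).
$$
For $x\ge0.6$ this holds because $\frac32-\sqrt{1+x}\ge0.08$ and $x-\frac12\ge0.1$. For $x<0.6$ we have $a=(1+o(1))b$, and it holds because $1+x-\sqrt{1+x}\ge0.05$. Hence a dense $S'$ must have
$$
Y\ge\sigma\big(b\sqrt{1+x}+0.01(a+b)\big).
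$$
If $b=0$, then $Y=0$ and this is impossible. Otherwise $Y$ has $(1+x+o(1))bs/2$ terms, and Hoeffding's inequality bounds the probability by
$$
\exp\left(-(1-o(1))\Big(b+\frac{0.02(a+b)}{\sqrt{1+x}}\Big)\ln n\right)\le n^{-b-0.01(a+b)}.
$$
There are at most $k^an^b$ candidates, so the expected number of dense ones is at most $(kn^{-0.01})^{a+b}\le2sn^{-0.01}$.

\medskip
There are at most $2srm$ choices of $(k',\ell)$. Summing over them, the expected number of other dense sets that meet $S$ is less than $s^{-3}$. The probability in the statement is therefore at most $3s^{-3}\le s^{-2}$.
\end{proof}

\subsection{Landmarks}

Consider the following property of a graph $G$ on $n$ vertices.
\begin{itemize}
\item[(G1)] For all $j\in[r]$ and $i\in[m]$ there is a $g$-peak $L_{j,i}$ of size $s_{j,i}$, and these $rm$ sets are pairwise disjoint.
\end{itemize}
When (G1) holds the sets $L_{j,i}$ are unique. We call them \emph{landmarks}, and we refer to $L_{j,1},\dots,L_{j,m}$ as \emph{row} $j$. A set of vertices \emph{avoids} a row if it meets no landmark of that row. For a vertex $v$ that avoids row $j$, define $\zeta^j_v\in\R^m$ by
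$$
\zeta^j_v(i)=\frac{2d(v,L_{j,i})-s_{j,i}}{\sqrt{s_{j,i}}}.
$$
We call $G$ \emph{good} if it satisfies (G1) and the following, in which $\delta_{uv}$ is the Kronecker delta.
\begin{itemize}
\item[(G2)] If $u$ and $v$ both avoid row $j$, then $|\langle\zeta^j_u,\zeta^j_v\rangle-m\delta_{uv}|\le m^{2/3}$.
\end{itemize}
Being good is invariant under isomorphism.

\begin{theorem}\label{thm:good}
Almost all graphs are good.
\end{theorem}

\begin{proof}
By Lemmas \ref{lem:binom}(b) and \ref{lem:meet}, the expected number of dense sets that meet another dense set is $O(m^3s^{-2})=o(1)$. So in almost all graphs the dense sets are pairwise disjoint.

Fix an admissible $k$, and let $Y$ count the dense $k$-sets that meet no other dense set. Then $(1-s^{-2})\mu_k\le\E Y\le\mu_k$. Any two sets counted by $Y$ are disjoint, and disjoint sets have independent excesses, so $\E[Y(Y-1)]\le\mu_k^2$. The variance of $Y$ is therefore at most $\mu_k+2s^{-2}\mu_k^2\le2\mu_k$, and Chebyshev's inequality gives $\Pr(Y<2)=O(m^{-2})$. There are $rm$ admissible sizes, so almost all graphs have at least two dense sets of each of them.

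By Lemma \ref{lem:binom}(b), the expected number of pairs of disjoint dense $k$-sets whose edge counts differ by at most $g$ is $O(\theta\mu_k^2)$. Summed over $k$, this is $O(\theta m^5)=o(1)$. So in almost all graphs the densest set of each admissible size spans more than $g$ edges more than the second densest. This proves (G1).

For (G2), fix a row $j$ and vertices $u,v$, possibly equal, and condition on $G-\{u,v\}$. For $i\in[m]$, let $K_i$ be the lexicographically first $s_{j,i}$-set spanning the most edges in $G-\{u,v\}$. If (G1) holds and $u,v$ avoid row $j$, then $K_i=L_{j,i}$ for every $i$. We may therefore assume that the $K_i$ are pairwise disjoint, and it suffices to bound the failure probability for the vectors $\xi_u,\xi_v$ defined like $\zeta^j_u,\zeta^j_v$ with $K_i$ in place of $L_{j,i}$.

The edges at $u$ and $v$ are independent of the conditioning. Hence each $\xi_u(i)$ and $\xi_v(i)$ is a normalized sum of independent signs, and its moments of any fixed order are bounded. The $m$ variables $\xi_u(i)\xi_v(i)-\delta_{uv}$ are independent and have mean zero. In the expansion of the $2r$-th moment of their sum, only terms in which no index occurs exactly once survive, so that moment is $O(m^r)$. By Markov's inequality, the sum exceeds $m^{2/3}$ in absolute value with probability $O(m^{-r/3})=o(n^{-2})$. A union bound over $j$, $u$ and $v$ finishes the proof.
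\end{proof}

\section{Reconstruction}

We can now state the main theorem.

\begin{theorem}\label{thm:main}
For $r=6\cdot10^9$, almost all graphs $G$ are determined by $Z^{r+1}_G$.
\end{theorem}

The main task is to show that $Z^{r+1}$ separates good graphs from one another. We first introduce the two tensors and prove two lemmas about them.

Let $G$ be good, let $Q$ be a set of one or two vertices, and let $j\in[r]$. Define a vector $a^j_Q$ of Laurent polynomials in $t$, with coordinates indexed by $0,1,\dots,m$, by $a^j_Q(0)=1$ and
$$
a^j_Q(i)=\begin{cases}(y^{d(Q,L_{j,i})}-1)/t&\text{if }Q\cap L_{j,i}=\emptyset,\\-1/t&\text{otherwise,}\end{cases}\qquad(i\in[m]).
$$
Let $b^j_Q\in\R^{m+1}$ be the coefficient of the lowest power of $t$ that occurs in $a^j_Q$. There are two possibilities.
\begin{itemize}
\item If $Q$ avoids row $j$, that power is $t^0$, and $b^j_Q=(1,d(Q,L_{j,1}),\dots,d(Q,L_{j,m}))$. In this case $b^j_Q$ determines $a^j_Q$.
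\item Otherwise that power is $t^{-1}$. Then $b^j_Q$ has entry $-1$ at each $i$ for which $Q$ meets $L_{j,i}$, and entry $0$ elsewhere, including at coordinate $0$.
\end{itemize}
The second possibility occurs for at most $|Q|$ rows. Define
$$
T_1(G)=\sum_{v\in V(G)}y^{-d(v)}\bigotimes_{j=1}^ra^j_v,\qquad T_2(G)=\sum_{Q\in E(G)}y^{-d(Q)}\bigotimes_{j=1}^ra^j_Q.
$$
We regard the entries of these tensors as Laurent series in $t$.

\begin{lemma}\label{lem:agree}
If $G$ and $H$ are good and $Z^{r+1}_G=Z^{r+1}_H$, then for $\nu=1,2$ only positive powers of $t$ occur in $T_\nu(G)-T_\nu(H)$.
\end{lemma}

\begin{proof}
Fix a position $(i_1,\dots,i_r)$ and let $I=\{j:i_j\ne0\}$. For $J\subseteq I$ put $W_J=\bigcup_{j\in J}L_{j,i_j}$. Since the landmarks are disjoint,
$$
D_\nu(G-W_J)=\sum_Qy^{-d(Q)}\prod_{j\in J}\big(1+t\,a^j_Q(i_j)\big),
$$
where $Q$ runs over the vertices of $G$ if $\nu=1$ and over its edges if $\nu=2$. Indeed, the product vanishes when $Q$ meets $W_J$, and otherwise it accounts for the neighbors lost in $W_J$. By inclusion-exclusion, the entry of $T_\nu(G)$ in our position is
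$$
t^{-|I|}\sum_{J\subseteq I}(-1)^{|I|-|J|}D_\nu(G-W_J).
$$
Apply Theorem \ref{thm:remove}, taking the empty peak for each $j\notin J$. It shows that this sum agrees with the corresponding sum for $H$ modulo $t^{r+1}$. Since $|I|\le r$, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:indep}
Let $G$ be good.
\begin{enumerate}
\item[(a)] For each vertex $v$ and row $j$ choose a nonzero $c^j_v\in\R^{m+1}$, with $c^j_v=b^j_v$ whenever $v$ avoids row $j$. For any set $J$ of $r/3$ rows, the $n$ tensors $\bigotimes_{j\in J}c^j_v$ are linearly independent.
\item[(b)] The $\binom n2$ tensors $\bigotimes_{j=1}^rb^j_Q$ with $|Q|=2$ are linearly independent.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\nu=1$ for (a) and $\nu=2$ for (b). In the $j$-th factor apply the invertible linear map that fixes the coordinate $x_0$ and replaces $x_i$ by $(2x_i-\nu s_{j,i}x_0)/\sqrt{s_{j,i}}$ for $i\in[m]$. When the row is avoided, this sends $b^j_v$ to $(1,\zeta^j_v)$ in (a), and $b^j_{\{u,v\}}$ to $(1,\zeta^j_u+\zeta^j_v)$ in (b). Then rescale every factor to have unit length. Neither operation affects linear independence. Recall that $m=n^{5\cdot10^{-9}+o(1)}$.

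For (a), two distinct vertices both avoid at least $r/3-2$ rows of $J$. By (G2), in each such row their factors have inner product at most $m^{-1/4}$ in absolute value. The Gram matrix of the $n$ tensors thus has diagonal entries $1$, and its other entries have absolute value at most $m^{-(r/3-2)/4}<n^{-2}$. It is invertible by diagonal dominance.

For (b), let $\beta_Q=\bigotimes_j\beta^j_Q$ be the transformed and rescaled tensor of $Q$. For $Q=\{u,v\}$, with its two elements in a fixed order, define $\eta_Q=\bigotimes_j\eta^j_Q$ by
$$
\eta^j_Q=\begin{cases}
(0,\zeta^j_u)/\|\zeta^j_u\|&\text{if $Q$ avoids row $j$ and }j\le r/2,\\
(0,\zeta^j_v)/\|\zeta^j_v\|&\text{if $Q$ avoids row $j$ and }j>r/2,\\
\beta^j_Q&\text{otherwise.}
\end{cases}
$$
By (G2), each $\langle\eta^j_Q,\beta^j_Q\rangle$ is $1$ or $1/\sqrt2+o(1)$, so $\langle\eta_Q,\beta_Q\rangle\ge2^{-r}$. A pair $Q'\ne Q$ misses one of $u$ and $v$. In the half of the rows assigned to that vertex, at least $r/2-4$ rows are avoided by both $Q$ and $Q'$. In each of these, (G2) gives $|\langle\eta^j_Q,\beta^j_{Q'}\rangle|\le m^{-1/4}$. Hence $|\langle\eta_Q,\beta_{Q'}\rangle|\le m^{-(r/2-4)/4}<n^{-3}$. The matrix of these inner products is invertible by diagonal dominance, so the $\beta_Q$ are linearly independent.
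\end{proof}

\begin{theorem}\label{thm:inj}
For all sufficiently large $n$, good graphs $G$ and $H$ on $n$ vertices with $Z^{r+1}_G=Z^{r+1}_H$ are isomorphic.
\end{theorem}

\begin{proof}
Write $L'_{j,i}$ for the landmarks of $H$, and let $W$ and $W'$ be the unions of the landmarks of $G$ and of $H$. Then $|W|=|W'|$. Whenever we use Lemma \ref{lem:tensor}, we group the $r$ factors into three blocks of $r/3$. Its hypotheses then hold by Lemma \ref{lem:indep}(a), applied to $G$ and to $H$.

\medskip
\textbf{Step 1: Matching the vertices in the landmarks}
\medskip

By Lemma \ref{lem:agree}, the coefficients of $t^{-1}$ in $T_1(G)$ and $T_1(H)$ are equal. This says that
$$
\sum_{v\in W}\bigotimes_jb^j_v=\sum_{v'\in W'}\bigotimes_jb^j_{v'}.
$$
Lemma \ref{lem:tensor} gives a bijection $\phi:W\to W'$ that matches equal terms, so $b^j_v$ and $b^j_{\phi(v)}$ are proportional for every $j$. From the form of these vectors, $v\in L_{j,i}$ implies that $\phi(v)\in L'_{j,i}$, and that $a^l_v=a^l_{\phi(v)}$ for all $l\ne j$.

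\medskip
\textbf{Step 2: Matching the remaining vertices}
\medskip

Let $v\in L_{j,i}$. By Step 1, the term of $v$ in $T_1(G)$ minus the term of $\phi(v)$ in $T_1(H)$ is a tensor product. Its $l$-th factor is $a^l_v$ for $l\ne j$, and its $j$-th factor is
$$
y^{-d(v)}a^j_v-y^{-d(\phi(v))}a^j_{\phi(v)}.
$$
The poles in this difference cancel. Let $c^j_v$ be its constant term, and put $c^l_v=b^l_v$ for $l\ne j$. Note that
\begin{equation}\label{eq:own}
c^j_v(i')=d(v,L_{j,i'})-d(\phi(v),L'_{j,i'})\qquad\text{for }i'\in[m],\ i'\ne i.
\end{equation}
The constant term of $T_1(G)-T_1(H)$ vanishes, so
$$
\sum_{v\in V(G)\bk W}\bigotimes_lb^l_v+\sum_{v\in W}\bigotimes_lc^l_v=\sum_{v'\in V(H)\bk W'}\bigotimes_lb^l_{v'}.
$$
Discard the zero terms of the middle sum and apply Lemma \ref{lem:tensor}. The first and last sums already have the same number of terms, so no term of the middle sum remains. Thus all the differences \eqref{eq:own} are zero, and the terms of the first and last sums are matched. Every factor in those terms has coordinate $0$ equal to $1$, so matched terms have equal factors.

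We have extended $\phi$ to a bijection $V(G)\to V(H)$ that maps each $L_{j,i}$ onto $L'_{j,i}$ and satisfies $d(v,L_{j,i})=d(\phi(v),L'_{j,i})$ whenever $v\notin L_{j,i}$. Consequently $a^j_Q=a^j_{\phi(Q)}$ for every pair $Q$ and every row $j$.

\medskip
\textbf{Step 3: Matching the edges}
\medskip

By Step 2 we may write
$$
T_2(G)-T_2(H)=\sum_{|Q|=2}h_Q(t)\bigotimes_ja^j_Q,
$$
where
$$
h_Q(t)=\mathbf 1_{Q\in E(G)}\,y^{-d(Q)}-\mathbf 1_{\phi(Q)\in E(H)}\,y^{-d(\phi(Q))}.
$$
Suppose that $h_Q(0)\ne0$ for some $Q$. Then the lowest power of $t$ occurring in any of the summands has exponent at most $0$. Its coefficient in the sum is a nontrivial linear combination of the tensors $\bigotimes_jb^j_Q$, which is nonzero by Lemma \ref{lem:indep}(b). This contradicts Lemma \ref{lem:agree}. Hence $h_Q(0)=0$ for every $Q$, which says that $\phi$ is an isomorphism.
\end{proof}

It remains to rule out coincidences between good graphs and the others.

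\begin{proof}[Proof of Theorem \ref{thm:main}]
Graphs with the same $Z^{r+1}$ have the same number $n$ of vertices. Put $\Gamma=2^{\binom n2}/n!$. An isomorphism class contains at most $n!$ graphs on $[n]$, so by Theorem \ref{thm:good} there are at least $(1-o(1))\Gamma$ good classes. By P\'olya's estimate, only $o(\Gamma)$ classes are not good.

By Theorem \ref{thm:inj}, a good class that is not determined by $Z^{r+1}$ shares its value with a class that is not good, and no two good classes share a value with the same class. So the total number of classes that are not determined is $o(\Gamma)$. Together they contain $o(2^{\binom n2})$ graphs on $[n]$.
\end{proof}

\section{Further Applications}

\subsection{The $U$-Polynomial and the Polychromate}

Let $p_k=\sum_ix_i^k$, and for $A\subseteq E(G)$ let $\lm(A)$ be the partition formed by the sizes of the components of $(V(G),A)$. Stanley \cite{stanley2} showed that
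\begin{equation}\label{eq:p}
XB_G=\sum_{A\subseteq E(G)}t^{|A|}p_{\lm(A)},
\end{equation}
where $p_\lm=\prod_ip_{\lm_i}$. Two graphs have the same $XB_G$ if and only if they have the same $U$-polynomial \cite{noble}, and if and only if they have the same polychromate \cite{sar}.

\begin{cor}\label{cor:XB}
Almost all graphs are determined by each of the Tutte symmetric function, the $U$-polynomial and the polychromate. Each of these invariants takes $(1+o(1))2^{\binom n2}/n!$ distinct values on graphs with $n$ vertices.
\end{cor}

\begin{proof}
The $p_k$ are algebraically independent, so we may substitute $q+z_1^k+\dots+z_{r+1}^k$ for $p_k$ in \eqref{eq:p}. The result is $Z^{r+1}_G$. Both statements now follow from Theorem \ref{thm:main} and the count of classes in its proof.
\end{proof}

The examples in \cite{acsz,bry} show that ``almost all'' cannot be replaced by ``all''.

\subsection{How Many Contractions Are Needed}

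Let $XB^{\le k}_G$ be the part of \eqref{eq:p} that comes from sets $A$ of rank at most $k$. In the deletion-contraction expansion, these are the terms in which the number of vertices has dropped by at most $k$.

\begin{cor}
If $k\ge n^{10^{-6}}$, then almost all graphs are determined by $XB^{\le k}_G$. If $k\le\frac14\ln^2n$, then almost no graphs are.
\end{cor}

\begin{proof}
When Theorem \ref{thm:remove} is applied to landmarks, its proof reads only those coefficients of $Z^{r+1}_G$ in which $q$ has exponent at least $n-2rs$. Only sets of rank at most $2rs\le n^{10^{-6}}$ contribute to these. So the proofs of Theorems \ref{thm:inj} and \ref{thm:main} apply to $XB^{\le k}_G$, which gives the first statement.

For the second, the partitions of $n$ with $n-\rho$ parts correspond to partitions of $\rho$, of which there are at most $\exp(\pi\sqrt{2\rho/3})$. For $\rho\le k\le\frac14\ln^2n$ this is at most $n^{1.3}$. A set of rank at most $k$ has at most $\binom{k+1}2$ edges. So $XB^{\le k}_G$ is specified by $n^{1.3+o(1)}$ nonnegative integers, each at most $n^{k(k+1)}$. It therefore takes $2^{o(n^2)}$ values, and determines at most $n!\,2^{o(n^2)}$ graphs on $[n]$.
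\end{proof}

\subsection{A Note on Weaker Invariants}

Let $r_0$ be the least number of fields for which $Z^{r_0}$ determines almost all graphs. Theorem \ref{thm:main} shows that $r_0$ exists, and the conjecture of \cite{bpr} predicts that $r_0=0$. Our method needs several fields, since it deletes several landmarks independently of one another. It also needs the variable $t$, which is what singles out the landmarks. In particular, it does not decide whether almost all graphs are determined by the chromatic symmetric function $X_G$.

\end{document}
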